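\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\AP}{\operatorname{AP}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title[Realization of delta sets]{Homogeneous Ap\'ery sets and the realization of delta sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the realization problem for delta sets: a nonempty finite set of positive integers is the delta set of a numerical semigroup if and only if its minimum equals its greatest common divisor. The semigroup can be chosen to be a homogeneous complete intersection. We also show that each of these sets is attained in every embedding dimension $e\geq 18$, whatever the number and the size of its elements. The main tool is a construction along a homogeneous Ap\'ery set, which keeps the gaps of finitely many sets of lengths and turns all the other sets of lengths into arithmetic progressions.
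\end{abstract}

\maketitle

\section{introduction}

Consider a numerical semigroup $S\neq\NN$ with minimal generators $n_1<\cdots<n_e$. An element $s\in S$ has in general several expressions $s=\sum z_in_i$, and the numbers $\sum z_i$ form its set of lengths $\LL(s)$. The differences between consecutive elements of $\LL(s)$, as $s$ runs over $S$, form the delta set $\Delta(S)$. This set is finite and nonempty, and a result of A.~Geroldinger says that $\min\Delta(S)=\gcd\Delta(S)$ (cf. \cite[Proposition 1.4.4]{GH}). The realization problem asks which finite sets occur as $\Delta(S)$, and in particular whether this equality is the only restriction (cf. \cite{CK}). In 2006, C.~Bowles, S.~T.~Chapman, N.~Kaplan and D.~Reiser realized the sets $\{d,2d,\ldots,td\}$ in \cite{BCKR}. S.~Colton and N.~Kaplan realized all the sets $\{d,td\}$ in \cite{CK}, with an embedding dimension that grows with $t$, and proved that three generators are not enough when $t\geq3$. The delta sets in embedding dimension three were described by P.~A.~Garc\'ia-S\'anchez, D.~Llena and A.~Moscariello in \cite{GLM1,GLM2}. A.~Geroldinger and W.~A.~Schmid showed in \cite{GS1} that there is no further restriction if finitely generated Krull monoids are allowed. For numerical semigroups, they proved in \cite{GS2} that one set of lengths can be prescribed at will, but this does not control the other sets of lengths. To our knowledge, the realization problem itself has remained open.

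\medskip

In this paper we prove that every nonempty finite set $D$ of positive integers with $\min D=\gcd D$ is the delta set of a numerical semigroup. We do this in two independent ways. The first one produces complete intersections which are homogeneous in the sense of R.~Jafari and S.~Zarzuela Armengou \cite{JZ}, and whose embedding dimension depends on $D$ (cf. Theorem~\ref{ci}). The second one shows that this dependence is not needed: every such $D$ is the delta set of a numerical semigroup with exactly $e$ minimal generators, for any $e\geq18$ (cf. Theorem~\ref{main}). For the sets $\{d,td\}$, six generators suffice (cf. Corollary~\ref{two}).

\medskip

The difficulty is that a gap in one set of lengths tends to produce all the smaller gaps. Indeed, $\LL(s+s')$ contains $\LL(s)+\LL(s')$, and as $\LL(s')$ grows it closes a gap of $\LL(s)$ one step at a time. We overcome this with the key idea of \cite{JZ}. An Ap\'ery set is called homogeneous there if each of its elements has a single length. Then every relation that changes the length involves one distinguished element, and this property can be followed through gluings (cf. \cite[Proposition 3.9 and Theorem 5.7]{JZ}). In \cite{JZ} this is used to compare Betti numbers. Here it lets us close all the gaps at once, by acting on the distinguished element alone. If $\AP(G,Q)$ is homogeneous, we construct a semigroup with four more generators which keeps the gaps of the elements of $Q+\AP(G,Q)$ and loses all the others (cf. Theorem~\ref{glue}). It then remains to store $D$ in these finitely many elements. We do so with a continued fraction. The idea that continued fractions can store arbitrary finite data in a fixed number of integer variables is taken from the work of D.~Nguyen and I.~Pak on Presburger arithmetic \cite{NP}.

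\medskip

The paper is organized as follows. Section 2 contains the notation and a lemma on adjoining roots of generators. Section 3 solves the realization problem with complete intersections. Section 4 is devoted to the construction along a homogeneous Ap\'ery set. In Section 5 we apply it to obtain all delta sets in a fixed embedding dimension.

\section{preliminaries}

We write $\NN$ for the set of non-negative integers and $[a,b]$ for the set of integers between $a$ and $b$. Let $M$ be a submonoid of a free abelian group, given with a sequence of generators $n_1,\ldots,n_e$. For $s\in M$ we set
\[
\F(s)=\Big\{\bz\in\NN^e \ \Big|\ \sum z_in_i=s\Big\},\qquad \LL(s)=\{|\bz| \mid \bz\in\F(s)\},
\]
where $|\bz|=\sum z_i$. The elements of $\F(s)$ are the \emph{factorizations} of $s$, and they will always be finite in number. We write $\LL_M(s)$ when the monoid has to be specified. The set of differences between consecutive elements of $\LL(s)$ is denoted by $\Delta(s)$, and $\Delta(M)=\bigcup_{s\in M}\Delta(s)$. Note that $\Delta(s)$ is not affected if $\LL(s)$ is translated or reflected.

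For auxiliary monoids these notions refer to the given generators, which need not be minimal. For the semigroups $S$ in our results we shall check that each generator has only one factorization. This means that the generators are minimal, so that $\Delta(S)$ is the usual delta set.

The Ap\'ery set of a numerical semigroup $S$ with respect to $0\neq Q\in S$ is $\AP(S,Q)=\{w\in S\mid w-Q\notin S\}$. Each element of $S$ is uniquely of the form $w+kQ$ with $w\in\AP(S,Q)$ and $k\in\NN$.

\begin{dfn}[cf. {\cite[Definition 3.1]{JZ}}]
A subset $T\subseteq M$ is \emph{homogeneous} if $\LL(s)$ has exactly one element for each $s\in T$. We denote this element by $\ell(s)$. A numerical semigroup is \emph{homogeneous} if its Ap\'ery set with respect to the multiplicity is.
\end{dfn}

\begin{rem}\label{interval}
By a \emph{$d$-interval} we mean a set $\{a,a+d,\ldots,a+kd\}$ of integers, with $k\geq0$. A sum of two $d$-intervals is a $d$-interval, and so is the union of two $d$-intervals that meet. If all the generators of a numerical semigroup are congruent to $1$ modulo $d$, then all the elements of $\LL(s)$ are congruent to $s$ modulo $d$.
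\end{rem}

The next lemma describes an iterated gluing with copies of $\NN$ (cf. \cite{RG}). It allows us to count the generators with weights.

\begin{lem}\label{roots}
Let $H$ be a numerical semigroup generated by $n_1,\ldots,n_e$. Let $k_1,\ldots,k_e$ be pairwise coprime positive integers with $\gcd(k_i,n_i)=1$. Set $R=k_1\cdots k_e$ and $n_i'=Rn_i/k_i$. Then $S=\langle n_1',\ldots,n_e'\rangle$ is a numerical semigroup, and each $s\in S$ can be written uniquely as
\[
s=Rh+\sum j_in_i',\qquad h\in H,\quad 0\leq j_i<k_i.
\]
The factorizations of $s$ are the vectors $(j_i+k_iz_i)_i$ with $\bz\in\F(h)$. In particular $\LL(s)$ is a translate of
\[
\LL^*(h):=\Big\{\sum k_iz_i\ \Big|\ \bz\in\F(h)\Big\}.
\]
\end{lem}
\begin{proof}
The integer $n_i'$ is coprime to $k_i$, and $k_i$ divides the other generators. So no prime factor of $R$ divides all the $n_i'$, and no other prime does because $\gcd(n_1,\ldots,n_e)=1$. For the same reason, in any expression $s=\sum z_i'n_i'$ the remainder $j_i$ of $z_i'$ modulo $k_i$ is determined by $s$. Writing $z_i'=j_i+k_iz_i$, the expression becomes $s=R\sum z_in_i+\sum j_in_i'$.
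\end{proof}

\section{Complete intersections with prescribed delta set}

Fix a positive integer $d$. We call a list of pairs of positive integers $(b_1,c_1),\ldots,(b_e,c_e)$ \emph{admissible} if the numbers $q_i:=c_i-db_i$ are at least $2$, are pairwise coprime, and satisfy $\gcd(q_i,c_i)=1$. We think of $b_i$ as the value and of $c_i$ as the cost of the $i$-th pair. For $h\in\NN$, the values that can be reached at cost at most $h$ form the set
\[
V(h)=\Big\{\sum z_ib_i\ \Big|\ \bz\in\NN^e,\ \sum z_ic_i\leq h\Big\}.
\]

\begin{lem}\label{star}
Given an admissible list, let $R=q_1\cdots q_e$ and
\[
S=\langle R,\ Rc_1/q_1,\ \ldots,\ Rc_e/q_e\rangle .
\]
Then these generators are minimal, $S$ is homogeneous, and both $\kk[S]$ and its tangent cone are complete intersections over any field $\kk$. Up to translation, the sets of lengths of $S$ are exactly the sets $-d\cdot V(h)$ with $h\in\NN$.
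\end{lem}
\begin{proof}
Apply Lemma~\ref{roots} to $H=\NN$, with generators $1,c_1,\ldots,c_e$ and weights $1,q_1,\ldots,q_e$. The factorizations of $h$ are the vectors $(h-\sum z_ic_i,z_1,\ldots,z_e)$ with non-negative entries. Hence $\LL^*(h)=h-d\cdot V(h)$.

Since $c_i>q_i\geq2$, the multiplicity of $S$ is $R$, and the elements of $S$ with $h\leq1$ have a unique factorization. These elements include the generators. Those with $h=0$ form $\AP(S,R)$, which is therefore homogeneous.

Let $x_0,\ldots,x_e$ be the variables attached to the generators. The monomials $x_0^hx_1^{j_1}\cdots x_e^{j_e}$ with $0\leq j_i<q_i$ span the polynomial ring modulo the binomials $x_i^{q_i}-x_0^{c_i}$, and they map to a basis of $\kk[S]$. So these $e$ binomials generate the defining ideal. Each of these monomials is a factorization of maximal length, so they also map to a basis of the tangent cone. Hence the tangent cone is defined by $x_1^{q_1},\ldots,x_e^{q_e}$.
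\end{proof}

We first look for lists such that $V(h)$ is always an interval but occasionally makes a long jump. The mechanism is the carrying of digits, which also underlies the examples of \cite{CK}.

\begin{lem}\label{chain}
Let $2\leq c_1<\cdots<c_J$ be integers, each dividing the next. Set $f(h)=\sum_{j=1}^J\lfloor h/c_j\rfloor$ and $b_j=f(c_j)$. The following statements hold for $h,h',m\in\NN$.
\begin{enumerate}
\item $f(h+h')\geq f(h)+f(h')$ and $f(h+mc_J)=f(h)+mb_J$.
\item If $1\leq\nu\leq mc_J$, then $f(mc_J-\nu)\geq mb_J-J-\nu+1$, with equality for $\nu=1$.
\item For the list $(b_1,c_1),\ldots,(b_J,c_J)$ we have $V(h)=[0,f(h)]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is clear. For (2), note that $c_j\geq2^j$, and so
\[
f(mc_J)-f(mc_J-\nu)=\sum_j\lceil\nu/c_j\rceil=J+\sum_j\lfloor(\nu-1)/c_j\rfloor\leq J+\nu-1.
\]
We prove (3) by induction on $J$, starting with the empty list. Let $f'(h)=f(h)-\lfloor h/c_J\rfloor$ be the function of the shorter list. For $0\leq i\leq\lfloor h/c_J\rfloor$ we have $f'(h-ic_J)=f'(h)-i(b_J-1)\geq0$. So the values reached with exactly $i$ copies of the last pair form the nonempty interval $[ib_J,f'(h)+i]$. For $i\geq1$ it begins at most one unit after the end of the preceding one. The union of these intervals is therefore $[0,f(h)]$.
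\end{proof}

\begin{ex}
Take $d=1$, $c_1=3$ and $c_2=18$. Then $b_1=1$, $b_2=7$, $q_1=2$, $q_2=11$ and $S=\langle22,33,36\rangle$. All the sets of lengths are intervals. We have $\LL(17\cdot22)=[12,17]$ and $\LL(18\cdot22)=[11,18]$, so that two lengths are gained in a single step.
\end{ex}

We now create each required gap one step before a long jump, which then closes it completely.

\begin{thm}\label{ci}
Let $D$ be a nonempty finite set of positive integers. The following statements are equivalent.
\begin{enumerate}
\item $D=\Delta(S)$ for some numerical semigroup $S$.
\item $\min D=\gcd D$.
\item $D=\Delta(S)$ for some homogeneous numerical semigroup $S$ such that $\kk[S]$ and its tangent cone are complete intersections.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) is \cite[Proposition 1.4.4]{GH}, and (3)$\Rightarrow$(1) is trivial.

\vspace{2mm}
(2)$\Rightarrow$(3): Write $D=\{d\delta_1,\ldots,d\delta_r\}$ with $1=\delta_1<\cdots<\delta_r$. Set $\sigma_0=0$, $\sigma_i=\delta_1+\cdots+\delta_i$ and $J=2\sigma_r+1$.

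We start from $c_0=q_0=1$ and $b_0=0$. For $0\leq j<J$, assume that $c_j,q_0,\ldots,q_j$ are coprime to $d$. Choose $N_j\geq d+2$ coprime to $d$, divisible by $c_jq_0\cdots q_j$ and by every prime $\leq dJ$ that does not divide $d$. Set
\[
c_{j+1}=N_jc_j,\qquad b_{j+1}=N_jb_j+1,\qquad q_{j+1}=N_jq_j-d=c_{j+1}-db_{j+1}.
\]
Then $c_{j+1}$ is coprime to $d$, and $q_{j+1}\geq2$ is coprime to $d$ and to $N_j$. Hence $q_{j+1}$ is coprime to $c_{j+1},q_1,\ldots,q_j$ and has no prime factor $\leq dJ$. So the list $(b_1,c_1),\ldots,(b_J,c_J)$ is admissible. It is of the form considered in Lemma~\ref{chain}, and we let $f$ be its function.

Next we add $r$ \emph{special} pairs
\[
c_i^*=m_ic_J-1,\qquad b_i^*=m_ib_J-J+\sigma_i=f(c_i^*)+\sigma_i\qquad(1\leq i\leq r).
\]
Here $q_i^*:=c_i^*-db_i^*=m_iq_J+\epsilon_i$, where $\epsilon_i=d(J-\sigma_i)-1$. As $1\leq\epsilon_i<dJ$, we have $\gcd(q_J,\epsilon_i)=1$. By Dirichlet's theorem we can choose $m_1<\cdots<m_r$ so that the $q_i^*$ are distinct primes, with $q_i^*$ larger than $q_1,\ldots,q_J$ and than $c_J\epsilon_i+q_J$. The identity $c_Jq_i^*-q_Jc_i^*=c_J\epsilon_i+q_J$ shows that $q_i^*$ does not divide $c_i^*$. So the enlarged list is admissible. We compute its sets $V(h)$.

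A collection of $\nu\geq2$ special pairs, repetitions allowed, has cost $mc_J-\nu$, where $m$ is the sum of the corresponding $m_i$. Its value is at most
\[
mb_J-\nu(\sigma_r+1)\leq mb_J-J-\nu+1\leq f(mc_J-\nu).
\]
By Lemma~\ref{chain}(1) and (3), any choice of pairs of cost at most $h$ that includes two or more special ones has its value in $[0,f(h)]$. Therefore
\[
V(h)=[0,f(h)]\ \cup\bigcup_{j\,:\,c_j^*\leq h}\big[b_j^*,\ b_j^*+f(h-c_j^*)\big].
\]
If $c_j^*<h$, then $b_j^*\leq m_jb_J=f(c_j^*+1)\leq f(h)$, so the $j$-th interval meets $[0,f(h)]$. Hence $V(h)$ is an interval unless $h=c_i^*$ for some $i$. In that case, for $j<i$ the $j$-th interval ends at $b_j^*+(m_i-m_j)b_J=f(h)+\sigma_j$, and so
\[
V(h)=[0,\ f(h)+\sigma_{i-1}]\cup\{f(h)+\sigma_i\}.
\]
The differences between consecutive elements of this set are $1$ and $\delta_i$. Now Lemma~\ref{star} gives the result.
\end{proof}

\section{Gluing along a homogeneous Ap\'ery set}

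In this section $d$ is again a fixed positive integer. We set $p=d+1$, $q=2d+1$ and $E=\langle p,q\rangle$. Now $f=pq-p-q=2d^2-1$ denotes the largest integer not in $E$.

\begin{rem}\label{E}
For $s\in E$, the set $\LL_E(s)$ is a $d$-interval with
\[
\min\LL_E(s)\leq s/q+d,\qquad\max\LL_E(s)\geq s/p-d.
\]
Indeed, the factorizations $(x,y)$ of $s$ differ by multiples of $(q,-p)$. There is one with $x<q$ and one with $y<p$, and $x+y=(s+xd)/q=(s-yd)/p$.
\end{rem}

For a large integer $\alpha\equiv1\pmod d$, we glue two copies of $E$ and set
\[
\beta=\alpha+d,\qquad F=\langle\alpha p,\alpha q,\beta p,\beta q\rangle,\qquad n=\alpha\beta+f(\alpha+\beta).
\]
Note that $\gcd(\alpha,\beta)=1$, that the generators of $F$ are congruent to $1$ modulo $d$, and that $n\equiv-1\pmod d$. The point of the next lemma is that $n$ is not in $F$, but its sum with any nonzero element of $F$ has a long set of lengths.

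\begin{lem}\label{F}
Let $C_0=2f+q+2d$. The following statements hold for all sufficiently large $\alpha$.
\begin{enumerate}
\item Each generator of $F$ has a unique factorization, and $n\notin F$.
\item All the sets of lengths of $F$ are $d$-intervals, and $\Delta(F)=\{d\}$.
\item Let $k\geq1$ and $s\in F$ with $(k,s)\neq(1,0)$. Then $s+kn\in F$ and
\begin{align*}
\max\LL_F(s+kn)&\geq\max\LL_F(s)+k(\alpha/p-C_0),\\
\min\LL_F(s+kn)&\leq\min\LL_F(s)+k(\alpha/q+C_0).
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $\alpha>\max\{f,q\}$, so that $\alpha,\beta\in E$. By Remarks~\ref{interval} and \ref{E}, we may also assume that $\LL_E(\alpha)$ and $\LL_E(\beta)$ have a common element $l$. The ways of writing $\alpha s+\beta s'$ as an integer combination of $\alpha$ and $\beta$ are given by the pairs $(s+j\beta,\,s'-j\alpha)$ with $j\in\ZZ$.

\vspace{2mm}
(1): For a generator only one of these pairs is non-negative, as $\alpha,\beta>q$. For $n$ the pairs are $(f+(j+1)\beta,\,f-j\alpha)$. The second entry is not in $E$ if $j\geq0$, and the first is not in $E$ if $j<0$.

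\vspace{2mm}
(2): The set $\LL_F(\alpha s+\beta s')$ is the union of the $d$-intervals $\LL_E(s+j\beta)+\LL_E(s'-j\alpha)$, over those $j$ for which both arguments are in $E$. These $j$ form an interval, because $\alpha,\beta\in E$. The terms of indices $j$ and $j+1$ both contain $\LL_E(s+j\beta)+\LL_E(s'-(j+1)\alpha)+l$. So the union is a $d$-interval. Finally, $\alpha pq$ has the two lengths $p$ and $q$.

\vspace{2mm}
(3): For $t\in\{p,q\}$ and $k\geq2$ we have
\begin{align*}
n+\alpha t&=\alpha(f+t)+\beta(f+\alpha),\\
n+\beta t&=\alpha(f+\beta)+\beta(f+t),\\
kn&=\alpha(kf)+\beta(kf+k\alpha).
\end{align*}
All the integers in parentheses exceed $f$, so they are in $E$. By Remark~\ref{E}, the element $kn$ has a length $\geq k(\alpha/p-C_0)$ and a length $\leq k(\alpha/q+C_0)$. This settles the case $k\geq2$. In the same way, for each generator $g$ of $F$, the element $n+g$ has a length $\geq1+\alpha/p-C_0$ and a length $\leq1+\alpha/q+C_0$. If $k=1$ and $s\neq0$, take a longest or a shortest factorization of $s$, and replace one of its generators $g$ by a suitable factorization of $n+g$.
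\end{proof}

The following theorem is our main tool.

\begin{thm}\label{glue}
Let $G$ be a numerical semigroup generated by distinct positive integers $g_1,\ldots,g_e$, all congruent to $1$ modulo $d$. Let $Q\in G$ with $Q\geq2$ and $Q\equiv1\pmod d$, and assume that $\AP(G,Q)$ is homogeneous. Then there is a numerical semigroup $S$ of embedding dimension $e+4$ such that
\[
\Delta(S)=\{d\}\cup\bigcup_{w\in\AP(G,Q)}\Delta(w+Q).
\]
Moreover, $\LL(s)$ is a $d$-interval for all but finitely many $s\in S$.
\end{thm}
\begin{proof}
We first choose the parameters. We have $n=\pi(\alpha)$, where $\pi(X)=X(X+d)+f(2X+d)$. This monic quadratic polynomial takes a nonzero value modulo each odd prime. If $Q$ is even, then $d$ is odd and all the values of $\pi$ are odd. As $\gcd(d,Q)=1$, there is a positive integer $\alpha_0\equiv1\pmod d$ with $\gcd(\pi(\alpha_0),Q)=1$. Set $\mu=pQ+1$, so that $\mu/q<Q<\mu/p$, and consider the positive integers $\rho_i=g_i^2\,\pi(\alpha_0+\mu/g_i)$. Let $N$ be a large common multiple of $d$, $Q$, the $\rho_i$ and the differences $g_i-g_j$ with $i\neq j$. We take
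\[
\alpha=\alpha_0+\mu N,\qquad k_i=Ng_i-1\quad(1\leq i\leq e).
\]
Then $\gcd(n,Q)=1$. Each $k_i$ is coprime to $N$ and to $g_i$. The $k_i$ are pairwise coprime, because a common prime factor of $k_i$ and $k_j$ divides $N(g_i-g_j)$, and hence $N$. Also $g_i^2n\equiv\rho_i\pmod{k_i}$, so $k_i$ is coprime to $n$. Let $C=Q+\max\AP(G,Q)$. For $N$ large, Lemma~\ref{F} applies and
\begin{equation}\label{room}
\alpha/p-C_0\geq NQ+C,\qquad\alpha/q+C_0\leq NQ-C.
\end{equation}

Consider the numerical semigroup
\[
H=Q\cdot F+n\cdot G=\langle Q\alpha p,\ Q\alpha q,\ Q\beta p,\ Q\beta q,\ ng_1,\ldots,ng_e\rangle.
\]
Let $S$ be obtained from $H$ by Lemma~\ref{roots}, with weights $1,1,1,1,k_1,\ldots,k_e$. The last $e$ generators of $S$ have $h=0$ in the notation of that lemma, so they have a unique factorization. So do the first four, by Lemma~\ref{F}(1) and because $n$ exceeds the generators of $F$. Hence $S$ has embedding dimension $e+4$, and it remains to compute the sets $\LL^*(h)$.

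Let $h\in H$. In any expression $h=Qs+ng$ with $s\in F$ and $g\in G$, the class of $g$ modulo $Q$ is determined by $h$. So $g=w+kQ$, where $k\in\NN$ and $w\in\AP(G,Q)$ depends only on $h$. Then $\sigma:=s+kn=(h-nw)/Q$ also depends only on $h$. A factorization $\bz$ of $g$ has weight $\sum k_iz_i=Ng-|\bz|$. Thus $\LL^*(h)$ is the translate by $Nw-\ell(w)$ of the union of the sets
\[
U_k=\LL_F(\sigma-kn)+kNQ-\big(\LL_G(w+kQ)-\ell(w)\big),
\]
taken over the $k\in\NN$ with $\sigma-kn\in F$. By Lemma~\ref{F}(3), either $\sigma=n$ or $\sigma\in F$.

If $\sigma=n$, then only $k=1$ occurs, and $\LL^*(h)$ is a translate of $-\LL_G(w+Q)$. This case occurs exactly once for each $w\in\AP(G,Q)$.

Assume that $\sigma\in F$. Since $\AP(G,Q)$ is homogeneous, $U_0=\LL_F(\sigma)$, which is a $d$-interval. We claim that it contains every other $U_k$. Let $k\geq1$ and $s=\sigma-kn\in F$. Then $(k,s)\neq(1,0)$, because $n\notin F$. The elements of $\LL_G(w+kQ)$ lie in $[0,w+kQ]$ and $\ell(w)\in[0,w]$, so their difference is at most $kC$ in absolute value. By Lemma~\ref{F}(3) and \eqref{room}, the set $U_k$ lies between $\min U_0$ and $\max U_0$. By Remark~\ref{interval}, its elements are congruent to $\sigma-kn-kQ\equiv\sigma$ modulo $d$, like those of $U_0$. This proves the claim, and so $\LL^*(h)$ is a translate of $\LL_F(\sigma)$.

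Every $\sigma\in F$ occurs, with $h=Q\sigma$, and $\Delta(F)=\{d\}$. This gives the formula for $\Delta(S)$. The last assertion holds because each $h\in H$ corresponds to finitely many elements of $S$.
\end{proof}

\begin{cor}\label{two}
For all $d\geq1$ and $t\geq2$, there is a numerical semigroup of embedding dimension six with delta set $\{d,td\}$.
\end{cor}
\begin{proof}
Let $g_1=td+1$, $g_2=2td+1$, $G=\langle g_1,g_2\rangle$ and $Q=g_1g_2$. The elements of $\AP(G,Q)$ are $w=ig_1+jg_2$ with $0\leq i<g_2$ and $0\leq j<g_1$, and each has a unique factorization. The factorizations of $w+Q$ are $(i+g_2,j)$ and $(i,j+g_1)$, whose lengths differ by $td$. Now apply Theorem~\ref{glue}.
\end{proof}

\section{Fixed embedding dimension}

To apply Theorem~\ref{glue} we need semigroups with homogeneous Ap\'ery sets. We shall obtain them from monoids of higher rank. The next result allows us to discard all the multiples of an unwanted element, at the price of one generator.

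\begin{prop}\label{special}
Let $\Gamma$ be a free abelian group generated by distinct elements $u,m_1,\ldots,m_e$, with $e\geq1$, and let $M$ be the monoid they generate. Assume that $u$ is part of a basis of $\Gamma$, and that there are
\begin{itemize}
\item a homomorphism $\lambda:\Gamma\to\QQ$ with $\lambda(u)=0$ and $\lambda(m_i)>0$ for all $i$;
\item a homomorphism $\Gamma\to\ZZ/d\ZZ$ sending all the generators to $1$.
\end{itemize}
Let $\gamma_1,\ldots,\gamma_r\in M$ with $\lambda(\gamma_j)>0$, and let $I=\bigcup_j(\gamma_j+M)$. Assume that $M\setminus(I\cup(u+M))$ is homogeneous. Let $T\subset M$ be a finite set such that every $g\in T$ satisfies
\begin{equation}\label{T}
\begin{gathered}
\lambda(g)>0,\qquad g-u\in M,\qquad g-2u\notin M,\\
g+ku\notin I\quad\text{for all }k\in\NN.
\end{gathered}
\end{equation}
Then there is a numerical semigroup $G$, generated by $1+e+r$ distinct positive integers congruent to $1$ modulo $d$, one of which is a prime $Q$, such that $\AP(G,Q)$ is homogeneous and
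\[
\bigcup_{g\in T}\Delta(g)\ \subseteq\bigcup_{w\in\AP(G,Q)}\Delta(w+Q)\ \subseteq\bigcup_{g\in M\setminus(I\cup(2u+M))}\Delta(g).
\]
\end{prop}
\begin{proof}
Let $\Gamma'=\Gamma\oplus\ZZ t_1\oplus\cdots\oplus\ZZ t_r$, and let $M'$ be generated by $u$, the $m_i$ and the $t_j$. Let $\theta:\Gamma'\to\Gamma$ be the identity on $\Gamma$, with $\theta(t_j)=\gamma_j$. We extend $\lambda$ by $\lambda(t_j)=\lambda(\gamma_j)/2$, so that $\lambda(\theta(z))\leq2\lambda(z)$ for $z\in M'$. We shall define $G$ as the image of $M'$ under a homomorphism $\phi:\Gamma'\to\ZZ$.

We first fix $\phi$ modulo $dQ$. Let $b$ be an upper bound for $\lambda$ on $T\cup\{m_1\}$. The set $W=\{g\in M\mid\lambda(g)\leq8b\}$ has a finite image in the free group $\Gamma/\ZZ u$. Choose a homomorphism $\psi:\Gamma/\ZZ u\to\ZZ$ which is injective on this image, and a prime $Q\equiv1\pmod d$ so large that $\psi$ remains injective on it modulo $Q$. Apply the Chinese remainder theorem on a basis of $\Gamma'$ containing $u$. We get a homomorphism $\phi_0:\Gamma'\to\ZZ$ with $\phi_0(u)=Q$ and $\phi_0\equiv\psi\circ\theta\pmod Q$, which is congruent to $1$ modulo $d$ on all the generators of $M'$.

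Let $W'$ be the finite set of sums of at most $2Q$ generators of $M'$. Perturbing $\lambda$ so as to avoid finitely many hyperplanes, we find $\lambda':\Gamma'\to\QQ$ with $\lambda'(u)=0$ and $\frac34\lambda\leq\lambda'\leq\frac54\lambda$ on $M'$, which separates any two elements of $W'$ that are distinct modulo $\ZZ u$. Set $\phi=\phi_0+N\lambda'$, where $N$ is such that $N\lambda'$ takes its values in $dQ\ZZ$. For $N$ large we have:
\begin{itemize}
\item[(a)] $\phi(z)\geq N\lambda(z)/2$ for $z\in M'$, and $\phi(g)\leq2N\lambda(g)$ for $g\in T$;
\item[(b)] $\phi(\gamma_j)-\phi(t_j)\in\{2Q,3Q,\ldots\}$ for all $j$;
\item[(c)] $\phi$ is injective on $W'$.
\end{itemize}
Here the first part of (a) only needs to be checked on the generators, and (b) holds because $\lambda'(t_j)\leq\frac58\lambda(\gamma_j)<\lambda'(\gamma_j)$. Let $G=\phi(M')$. Its generators are positive by (a) and distinct by (c). Since $0,m_1\in W$, the prime $Q$ does not divide $\phi(m_1)$, so $G$ is a numerical semigroup.

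Let $s\in\AP(G,2Q)$. Among any $2Q$ positive integers there is a nonempty subsum divisible by $2Q$, so every factorization of $s$ has length less than $2Q$. By (c), $s$ has a unique preimage $g+\sum\nu_jt_j$ in $M'$, with $g\in M$, and it has the same factorizations as this preimage. In particular $\LL_G(s)$ is a translate of $\LL_M(g)$. We have $g\notin2u+M$, and $g\notin I$ by (b). If $s\in\AP(G,Q)$, then also $g\notin u+M$, so $\LL_G(s)$ has only one element. Hence $\AP(G,Q)$ is homogeneous. As $Q+\AP(G,Q)\subseteq\AP(G,2Q)$, the second inclusion follows too.

Now let $g\in T$. Then $\phi(g)-Q\in G$. To get the first inclusion, it is enough by the previous paragraph to show that $\phi(g)-2Q\notin G$. Assume that $\phi(g)=2Q+\phi(z)$ with $z\in M'$. By (a), $\lambda(z)\leq4b$, and so $\theta(z)\in W$. Since $\psi(\theta(z))\equiv\psi(g)\pmod Q$, we get $\theta(z)=g+ku$ for some $k\in\ZZ$. If $z$ involves some $t_j$, then $g+ku\in I$, and so $g+\max\{k,0\}u\in I$, against \eqref{T}. Otherwise $z=g+ku\in M$, and applying $\phi$ gives $k=-2$, again against \eqref{T}.
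\end{proof}

We now store a finite set in the minimal points of a plane lattice, by means of a Hirzebruch--Jung continued fraction (cf. \cite[Section 2.6]{Fu}). The set $\NN^2$ is ordered componentwise.

\begin{lem}\label{cf}
Let $1=\delta_1<\cdots<\delta_r<P$ be integers, with $P$ prime. There are integers $A\geq0$ and $B\geq1$ with $P\nmid B$, and points $v_i=(X_i,Y_i)$, $1\leq i\leq r$, of the lattice
\[
\Lambda=\{(X,Y)\in\ZZ^2\mid Y\equiv AX\!\!\pmod B\},
\]
with the following properties.
\begin{enumerate}
\item $X_i\geq1$, $0\leq Y_i<B$ and $X_i\equiv\delta_i\pmod P$.
\item If $(X,Y)\in\Lambda\cap\NN^2$ and $X\geq1$, then $(X,Y)\geq v_i$ for some $i$.
\item The only points $v\in\Lambda\cap\NN^2$ with $v\leq v_i$ are $0$ and $v_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $\delta_0=0$. For $1\leq i<r$ choose $a_i\geq2$ with $a_i\delta_i\equiv\delta_{i-1}+\delta_{i+1}\pmod P$. Define $v_i=(X_i,Y_i)$ for $0\leq i\leq r$ by
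\[
v_{i-1}+v_{i+1}=a_iv_i,\qquad X_0=0,\quad X_1=1,\quad Y_{r-1}=1,\quad Y_r=0.
\]
Then $X_i\equiv\delta_i\pmod P$. Since $a_i\geq2$, the $X_i$ are strictly increasing and the $Y_i$ are strictly decreasing. The determinant $X_{i+1}Y_i-X_iY_{i+1}$ does not depend on $i$, so $Y_0=X_r$. Take $B=Y_0$ and $A=Y_1$. Then $B\equiv\delta_r\not\equiv0\pmod P$, and (1) holds.

The vectors $v_0=(0,B)$ and $v_1=(1,A)$ form a basis of $\Lambda$, and by the recurrence so does each pair $v_i,v_{i+1}$. The cones spanned by these pairs cover the first quadrant. Hence every point of $\Lambda\cap\NN^2$ lies in $\NN v_i+\NN v_{i+1}$ for some $i$. This gives (2). It also gives (3), because $v_0,\ldots,v_r$ are pairwise incomparable.
\end{proof}

Let $D=\{d\delta_1,\ldots,d\delta_r\}$ with $1=\delta_1<\cdots<\delta_r$. Choose an odd prime $P>\delta_r$, and keep the notation of Lemma~\ref{cf}. Define
\[
Z(X,Y,\delta)=\frac{AX-Y}{B}+\frac{X-\delta}{P},\qquad Z_i=Z(X_i,Y_i,\delta_i).
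\]
By Lemma~\ref{cf}(1), the $Z_i$ are non-negative integers. Set $K=\max_iZ_i$ and $c=P+K-2\geq1$.

We identify the vectors of $\NN^{10}$ with the monomials in ten variables, and write $a_x$ for the exponent of $x$ in $\ba$. Let $h(k,X,Y,\delta)$ be the vector with the following coordinates, where $Z=Z(X,Y,\delta)$:
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c}
u&u'&x&x'&y&y'&\xi&\eta&\zeta&\zeta'\\ \hline
-k&-ck&-X&X-k&-Y&Y&(d+1)\delta&kP-\delta&Z&kK-Z
\end{array}
\]
The sum of its coordinates is $d\delta$. Let $\Omega\subset\ZZ^{10}$ be the lattice of these vectors for $k\in\ZZ$, $(X,Y)\in\Lambda$ and $\delta\equiv X\pmod P$. Let $M$ be the image of $\NN^{10}$ in $\Gamma=\ZZ^{10}/\Omega$, generated by the classes of the variables. Finally, let $I\subset M$ be the ideal generated by the classes of the \emph{forbidden} monomials
\[
x\xi,\qquad x\eta,\qquad y\xi,\qquad\eta^P.
\]
Thus $g\in I$ if and only if some factorization of $g$ is divisible by a forbidden monomial.

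\begin{lem}\label{M}
The following statements hold.
\begin{enumerate}
\item $\Gamma$ is free, $u$ is part of a basis, the ten generators are distinct, and there are homomorphisms $\Gamma\to\QQ$ and $\Gamma\to\ZZ/d\ZZ$ as in Proposition~\ref{special}.
\item If $g\in M\setminus(I\cup(2u+M))$, then $\Delta(g)\subseteq D$. If moreover $g\notin u+M$, then $\LL(g)$ has only one element.
\item The class $g_i$ of $u(u')^cx^{X_i}y^{Y_i}$ satisfies \eqref{T}, and $\Delta(g_i)=\{d\delta_i\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): Consider $h(k,X,Y,\delta)$ with rational parameters, and assume that its last nine coordinates are integers. Then $X,k,Y,\delta,Z$ are integers. From
\begin{equation}\label{Z}
BPZ=P(AX-Y)+B(X-\delta)
\end{equation}
and $\gcd(B,P)=1$, it follows that the vector is in $\Omega$. If those nine coordinates vanish, then the vector is zero. So $\Gamma/\ZZ u$ is torsion-free and $u$ has infinite order, which gives the first two assertions.

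A vector of $\Omega$ with $k\neq0$ has nonzero coordinates at $u$, at $u'$, and at $x$ or $x'$. If $k=0$ and the vector is nonzero, then by \eqref{Z} at least two of $X,Y,\delta,Z$ are nonzero, and each gives two nonzero coordinates. So $\Omega$ contains no difference of two variables.

The sum of the coordinates induces the map to $\ZZ/d\ZZ$. For $\lambda$, give the value $0$ to $u$, the value $((d+1)P+K-1)/c$ to $u'$, the value $d+1$ to $\eta$, and the value $1$ to the other seven variables. This form vanishes on $\Omega$.

\vspace{2mm}
(2): No factorization of $g$ is divisible by $u^2$ or by a forbidden monomial. Let $\ba$ and $\bb=\ba+h(k,X,Y,\delta)$ be two factorizations, ordered so that $k\in\{0,1\}$.

Assume that $k=0$. We claim that $\delta=0$. If not, we may assume that $\delta>0$, by exchanging $\ba$ and $\bb$. Then $a_\eta\geq\delta>0$ and $b_\xi>0$, so $a_x=b_x=0$. Hence $X=0$ and $P$ divides $\delta$. But then $a_\eta\geq P$, a contradiction. So two factorizations with the same exponent of $u$ have the same length. This proves the second assertion, and shows that $\LL(g)$ has at most two elements.

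Assume that $k=1$, so that $a_u=1$ and $a_{u'}\geq c$. We have to show that $\delta$ is one of the $\delta_i$. If $a_{x'}>0$, then $\ba+h(1,0,0,0)$ is a factorization of $g$ divisible by $\eta^P$. Hence $a_{x'}=0$, and $b_{x'}\geq0$ gives $X\geq1$. Then $a_x>0$, so $a_\xi=a_\eta=0$. Now $b_\eta=P-\delta$ lies in $[0,P-1]$, that is, $1\leq\delta\leq P$. Therefore $b_\xi>0$ and $b_x=b_y=0$, which means that $(a_x,a_y)=(X,Y)$. By Lemma~\ref{cf}(2), $(X,Y)\geq v_i$ for some $i$. The vector $\ba+h(1,X_i,Y_i,\delta_i)$ is non-negative, so it is a factorization of $g$. It is divisible by $\xi$, and hence not by $x$. Thus $X=X_i$. So $\delta\equiv\delta_i\pmod P$, and $\delta=\delta_i$.

\vspace{2mm}
(3): Let $j\in\NN$ and $\ba=u^{1+j}(u')^cx^{X_i}y^{Y_i}$. Assume that $\ba+h(k,X,Y,\delta)$ is non-negative. The coordinates at $u'$, at $\xi,\eta$, at $x,x'$ and at $y,y'$ give respectively
\[
k\leq1,\qquad0\leq\delta\leq kP,\qquad k\leq X\leq X_i,\qquad0\leq Y\leq Y_i.
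\]
So $k\in\{0,1\}$, and $(X,Y)\in\{0,v_i\}$ by Lemma~\ref{cf}(3). If $k=0$, then $\delta=0$ and $P$ divides $X$, so $(X,Y)=0$. If $k=1$, then $(X,Y)=v_i$ and $\delta=\delta_i$. Hence $g_i+ju$ has exactly two factorizations, namely $\ba$ and
\[
u^j(x')^{X_i-1}(y')^{Y_i}\,\xi^{(d+1)\delta_i}\,\eta^{P-\delta_i}\,\zeta^{Z_i}(\zeta')^{K-Z_i}.
\]
Their lengths differ by $d\delta_i$, and neither is divisible by a forbidden monomial. For $j=0$, neither is divisible by $u^2$. Since $\lambda(g_i)>0$, the result follows.
\end{proof}

\begin{ex}
Let $D=\{1,4,6\}$ and $P=7$. We may take $a_1=4$ and $a_2=7$. Then $v_1=(1,7)$, $v_2=(4,1)$, $v_3=(27,0)$, $K=10$ and $c=15$. The factorizations of $g_1,g_2,g_3$ give the relations
\begin{align*}
u(u')^{15}xy^7&=(y')^7\xi^2\eta^6(\zeta')^{10},\\
u(u')^{15}x^4y&=(x')^3y'\xi^8\eta^3\zeta(\zeta')^9,\\
u(u')^{15}x^{27}&=(x')^{26}\xi^{12}\eta\,\zeta^{10}.
\end{align*}
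The sets of lengths are $\{24,25\}$, $\{21,25\}$ and $\{43,49\}$.
\end{ex}

\begin{thm}\label{main}
Let $D$ be a nonempty finite set of positive integers with $\min D=\gcd D$, and let $e\geq18$. Then there is a numerical semigroup $S$ of embedding dimension $e$ with $\Delta(S)=D$.
\end{thm}
\begin{proof}
Let $d=\min D$, and let $M$ and $I$ be as above. We list $e-14$ generators $\gamma_j$ of $I$, by taking the classes of the four forbidden monomials and repeating one of them if $e>18$. By Lemma~\ref{M}, Proposition~\ref{special} applies with $T=\{g_1,\ldots,g_r\}$. It gives a numerical semigroup $G$ with $10+(e-14)=e-4$ distinct generators, all congruent to $1$ modulo $d$, and a prime generator $Q$ such that $\AP(G,Q)$ is homogeneous. By Lemma~\ref{M}(2) and (3),
\[
\bigcup_{w\in\AP(G,Q)}\Delta(w+Q)=D.
\]
Since $d\in D$, Theorem~\ref{glue} gives the required semigroup.
\end{proof}

\begin{rem}
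Let $e_0$ be the least embedding dimension in which every possible delta set occurs. By \cite{CK}, the set $\{1,3\}$ needs at least four generators. So Theorem~\ref{main} gives $4\leq e_0\leq18$. We do not know the exact value of $e_0$.
\end{rem}

\end{document}
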